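\documentclass[12pt,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\lag{\mathcal{L}}

\begin{document}

\title{Predictive powers of chiral perturbation theory at two loops:\\
scalar polarizabilities of the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the chiral expansion of the dipole and quadrupole polarizabilities of
the nucleon from order $p^4$ to order $p^5$, where two-loop graphs first appear.
All the $p^5$ terms missing from the existing covariant one-loop calculations are
obtained in closed form, from the level shift of a static nucleon in an external
field. No Compton contact term enters at this order. For $\alpha_{E1}$,
$\alpha_{E2}$ and $\beta_{M2}$ the new terms are free of chiral logarithms and are
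fixed by $m_\pi$, $F_\pi$, $g_{\pi NN}$ and the polarizability of the charged pion.
They amount to $-4.1\times10^{-4}$~fm$^3$, $-2.6\times10^{-4}$~fm$^5$ and
$+2.6\times10^{-4}$~fm$^5$, respectively. The magnetic dipole polarizability
involves in addition the anomalous magnetic moments and one constant of pion
photoproduction, and it acquires a term $m_\pi\ln m_\pi$ whose coefficient we
determine. The $\Delta$(1232) is contained in the low-energy constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The polarizabilities measured in nucleon Compton scattering are singular in the
chiral limit, which makes them a natural test of chiral perturbation theory
($\chi$PT); see Ref.~\cite{HMP} for a review. The leading, $\cO(p^3)$, terms of the
dipole polarizabilities were found by Bernard, Kaiser and Mei{\ss}ner~\cite{BKM},
and the $\cO(p^4)$ terms followed in 1993~\cite{BKSM}. Lensky and
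Pascalutsa~\cite{LP} combined the covariant $p^3$ loops with the leading
$\Delta$(1232) effects. They predicted $\alpha_{E1}=10.8\pm0.7$ and
$\beta_{M1}=4.0\pm0.7$ for the proton,\footnote{Dipole polarizabilities are given
in units of $10^{-4}$~fm$^3$, quadrupole ones in units of $10^{-4}$~fm$^5$.} and
stopped short of $\cO(p^4)$, where unknown low-energy constants (LECs) enter.

Their calculation has since been extended to the higher
polarizabilities~\cite{LMP}. The fourth order has been used to fit cross
sections~\cite{MPG} and to study the pion-mass dependence~\cite{GMP}. The most
complete result at present is the covariant one of Th\"urmann, Epelbaum, Gasparyan
and Krebs~\cite{TEGK}, which contains all of $\cO(p^4)$. These are all one-loop
calculations. Two-loop results exist for the nucleon mass~\cite{MB,Liang} but, to
our knowledge, not for any polarizability of the nucleon.

In this work we complete the next order, $p^5$, for $\alpha_{E1}$, $\beta_{M1}$,
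$\alpha_{E2}$ and $\beta_{M2}$. This order is odd in the pion mass, whereas contact
terms are even. It is therefore predictive again, in the sense that it brings no
constant to be fitted to Compton scattering. For the dipole polarizabilities it
determines the term linear in $m_\pi$. The quadrupole ones have no contact terms
below $\cO(p^6)$, so there the prediction itself gains one order.

\begin{table}[t]
\begin{tabular}{||c|c|c||c||}
\hline\hline
 & \ leading term, $\cO(p^3)$\ \ & \ new terms, $\cO(p^5)$\ \ &
 \ dispersion relations\ \ \\
\hline
$\alpha_{E1}$ & $13.2$ & $-4.1$ & $11.2\pm0.5$ \cite{CDG}\\
$\beta_{M1}$ & $1.3$ & $-3.2-1.9\,\bar d$ & $2.8\pm0.5$ \cite{CDG}\\
$\alpha_{E2}$ & $22.6$ & $-2.6$ & $29.3$ \cite{HDPV},\ $27.5$ \cite{Bab}\\
$\beta_{M2}$ & $-9.7$ & $+2.6$ & $-24.3$ \cite{HDPV},\ $-22.4$ \cite{Bab}\\
\hline\hline
\end{tabular}
\caption{The contributions to proton polarizabilities derived here. The leading
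chiral terms and the dispersive values are shown for scale. The photoproduction
constant $\bar d$ is in GeV$^{-2}$.}
\label{tab:main}
\end{table}

The results are given in Eq.~(\ref{eq:main}) and evaluated in
Table~\ref{tab:main}. We obtain them without constructing the two-loop Compton
amplitude. The new graphs are needed only for an infinitely heavy nucleon, which
probes the pion field at a single point in space. In a static external field each
of them then reduces to an elementary integral over one frequency.

Two earlier works are close to ours in method. McGovern and Birse~\cite{MB}
computed the fifth-order nucleon mass, which is the zero-field case of our problem,
and used the absence of contact terms odd in $m_\pi$. Tiburzi~\cite{Tib} computed
the nucleon energy in constant fields at one loop, with proper-time pion
propagators.

The graphs are classified in Sect.~\ref{sec:lag} and evaluated in
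Sect.~\ref{sec:calc}. The polarizabilities are discussed in Sect.~\ref{sec:pol}.
The pion correlators and the integrals are derived in two appendices.

\section{Lagrangians and counting at fifth order}
\label{sec:lag}

We work in two-flavor heavy-baryon $\chi$PT with exact isospin symmetry, using the
Lagrangians of Refs.~\cite{GL,FMMS}. The pion mass, the pion decay constant and the
nucleon mass are denoted by $m$, $F$ and $M$. The expansion is in $m$ at fixed
$\varDelta=M_\Delta-M$, so the $\Delta$ contributes through the LECs. We regularize
in $n$ space dimensions, with $\{\sigma_i,\sigma_j\}=2\delta_{ij}$ and
$\delta_{ii}=n$.

The nucleon rests at $\vec r=0$, and the time $t$ is Euclidean. In the
parameterization $U=\sqrt{1-\pi^2/F^2}+i\tau^a\pi^a/F$ the leading Lagrangians are
\begin{subequations}
\label{eq:lag}
\begin{eqnarray}
\lag_\pi&=&\tfrac12(D_\mu\pi)^2+\tfrac12m^2\pi^2
+\frac{(\pi\cdot D_\mu\pi)^2}{2F^2}+\frac{m^2(\pi^2)^2}{8F^2}+\cO(\pi^6),\\
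\lag_N&=&N^\dagger(\partial_t+V)N,\\
V&=&\lambda\,\sigma_i\tau^a\Big[D_i\pi^a+\frac{\pi^a\,\pi\cdot D_i\pi}{2F^2}\Big]
+\frac{i}{4F^2}\,\epsilon^{abc}\tau^a\pi^b\dot\pi^c+\cO(\pi^4),
\end{eqnarray}
\end{subequations}
where $\lambda=g/2F$ and $g$ is the axial coupling. The last term shown is the
Weinberg--Tomozawa (WT) vertex. The covariant derivative is
$D_\mu=\partial_\mu-iQ\cA_\mu$, with $Q^{ab}=-i\epsilon^{ab3}$. The potential
$\cA_\mu$ and its field strength $\cF_{\mu\nu}$ include the factor $e$. We choose a
static gauge with $\cA_\mu=0$ at the nucleon.

A graph with $L$ loops, $V_k^\pi$ mesonic and $V_k^N$ baryonic vertices of order $k$
has chiral order
\begin{equation}
1+2L+\sum_k(k-2)V^\pi_k+\sum_k(k-1)V^N_k .
\end{equation}
A two-photon contact term of order $p^5$ consists of two field strengths and one
derivative, and it affects only the spin polarizabilities. What remains at this
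order falls into four classes:
\begin{itemize}
\item[(i)] two-loop graphs with the vertices of Eq.~(\ref{eq:lag});
\item[(ii)] one-loop graphs with one vertex from $\lag^{(4)}_\pi$ or one LEC $d_i$
from $\lag_N^{(3)}$;
\item[(iii)] one-loop graphs with two LECs from $\lag^{(2)}_N$, i.e., the
$c_{1,\dots,4}$ or the anomalous magnetic moments $\kappa_{p,n}$;
\item[(iv)] one-loop graphs with at least one kinematical $1/M$ correction,
including the Dirac magnetic moment.
\end{itemize}
Class (iv) is generated by the $1/M$ expansion of the covariant one-loop graphs of
orders $p^3$ and $p^4$, which were computed in Ref.~\cite{TEGK}. For each
polarizability $\cP$ we therefore write
\begin{equation}
\cP=\cP^{\rm 1\,loop}+\cP^{(5)}+\cO(p^6).
\label{eq:split}
\end{equation}
Here $\cP^{\rm 1\,loop}$ is the $\Delta$-less result through $\cO(p^4)$, with its
contact terms and all its recoil corrections. It is evaluated with the physical
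masses, the physical coupling
\begin{equation}
\lambda=\frac{g}{2F}=\frac{g_{\pi NN}}{2M},
\label{eq:phys}
\end{equation}
and the $m$-independent heavy-baryon values of the second-order LECs. Our task is
to find $\cP^{(5)}$, which comes from classes (i)--(iii).

The dimension of $\cP^{(5)}$ requires an odd power of $m$. Loops without a nucleon
propagator give only even powers, so graphs built entirely of such loops drop out.

In class (i) the nucleon line carries either four pion legs, or two legs joined to
a four-pion vertex. The graphs with a nucleon propagator are thus:
\begin{itemize}
\item[(a)] four $\pi NN$ vertices;
\item[(b)] two $\pi NN$ vertices and one WT vertex;
\item[(c)] two WT vertices;
\item[(d)] the one-loop graph with a tadpole on a $\pi NN$ vertex or on the pion
line.
\end{itemize}

In class (ii), $l_3$, $l_4$, $d_{16}$ and $d_{18}$ only renormalize $m$ and
$\lambda$, while $l_5$ and $l_6$ give the pion a polarizability. The anomaly reduces
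at this order to a $\pi^0\vec E\cdot\vec B$ coupling, which vanishes in the fields
used below. The vertices $d_8$ and $d_9$ are spin independent. Together with a
$\pi NN$ vertex they vanish in the spin average. The remaining one-pion vertices
come from the Minkowski operators
\begin{equation}
id_{20}S^\mu v^\nu[\tilde F^+_{\mu\nu},v\cdot u]
+id_{21}S^\mu[\tilde F^+_{\mu\nu},u^\nu]+d_{22}S^\mu[D^\nu,F^-_{\mu\nu}],
\end{equation}
with $\tilde F^+_{\mu\nu}\simeq\cF_{\mu\nu}\tau_3$,
$F^-_{\mu\nu}\simeq i\cF_{\mu\nu}[\tau_3,\tau\cdot\pi]/2F$ and
$u_\mu\simeq-\tau\cdot D_\mu\pi/F$. In a source-free field they add to $V$ the term
\begin{equation}
V_d=-\frac iF\,\sigma_i\tau^a\big[\,d\,\cF_{ij}(QD_j\pi)^a
+(d+d_{20})\,\cF_{i4}(Q\dot\pi)^a\big],\qquad d\equiv d_{21}-\tfrac12d_{22}.
\label{eq:Vd}
\end{equation}

In class (iii), the mass insertion $c_1$ cancels in the static energy denominators.
A two-pion vertex can only close into a tadpole, which yields a reducible (Born)
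graph. This leaves two insertions of $\kappa$.

\section{Nucleon level shift at two loops}
\label{sec:calc}

\subsection{External fields and pion correlators}

For slowly varying source-free fields the pions can be integrated out. This leaves
a local Hamiltonian which governs both the Compton amplitude and the energy levels.
For a static nucleon in our gauge, its only term linear in the field is the
magnetic-moment coupling. This term generates the Born amplitude. It is diagonal for
spin along $\vec B$ and so causes no second-order shift. The spin-averaged quadratic
shift in a static field is hence given by the operators that define the
polarizabilities~\cite{Bab,HDPV},
\begin{equation}
\cE=-2\pi\big(\alpha_{E1}\vec E^{\,2}+\beta_{M1}\vec B^{\,2}\big)
-\frac\pi3\big(\alpha_{E2}E_{ij}E_{ij}+\beta_{M2}B_{ij}B_{ij}\big).
\label{eq:def}
\end{equation}

We isolate the four terms with four backgrounds. E1 and M1 are uniform fields. E2
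and M2 are $E_i=E_{ij}r_j$ and $B_i=B_{ij}r_j$, with constant, symmetric and
traceless gradients. We measure their strength by
\begin{equation}
\chi=-e^2\vec E^{\,2},\quad e^2\vec B^{\,2},\quad -e^2E_{ij}E_{ij},\quad
e^2B_{ij}B_{ij},
\end{equation}
respectively. The function $\phi(\vec r\,)=e^2(\vec B^{\,2}-\vec E^{\,2})$ equals
$\chi$ for the dipoles. For the quadrupoles, $\phi(0)=0$ and $\nabla^2\phi=2\chi$.

Let $x$ be the Euclidean frequency, $w^2=m^2+x^2$, and
$\int_x=\int_{-\infty}^\infty dx/2\pi$. The basic functions are
\begin{equation}
I_k(x)=\int_0^\infty\! ds\,\frac{s^{k-1}e^{-w^2s}}{(4\pi s)^{n/2}}
=\frac{\Gamma(k-n/2)}{(4\pi)^{n/2}}\,w^{n-2k},\qquad T_k=\int_xI_k .
\end{equation}
In particular, $T_1$ is the usual pion tadpole. The correlators of the pion field at
$\vec r=0$, Fourier transformed in the time difference, are the isospin matrices
\begin{subequations}
\label{eq:corr}
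\begin{eqnarray}
\langle\pi\,\pi\rangle&=&G=I_1+Q^2\chi R,\\
\langle D_i\pi\,\pi\rangle&=&Q\,c_i,\\
\langle D_i\pi\,D_j\pi\rangle&=&K_{ij}=\tfrac12\delta_{ij}I_0+QK^{(1)}_{ij}
+Q^2K^{(2)}_{ij},\qquad K^{(2)}_{ii}=\chi S .
\end{eqnarray}
\end{subequations}
They are derived in Appendix~\ref{app:corr}, and $R$ and $S$ are listed in
Table~\ref{tab:RS}. The vector $c_i$ is nonzero only for E1, where
$c_i(x)c_i(-x)=-\chi x^2I_2^2$. The tensor $K^{(1)}_{ij}$ equals
$-\frac i2\cF_{ij}I_1$ for M1, is proportional to $xE_{ij}I_2$ for E2, and vanishes
otherwise. The tensor $K^{(2)}_{ij}$ is symmetric and even in $x$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & E1 & M1 & E2 & M2\\
\hline
$R$ & $\frac13x^2I_4-\frac13I_3$ & $-\frac16I_3$ &
$\frac2{45}x^2I_5-\frac1{15}I_4$ & $-\frac2{45}I_4$\\
$S$ & $\frac32x^2I_3-\frac56I_2$ & $\frac1{12}I_2$ &
$\frac29x^2I_4-\frac7{30}I_3$ & $-\frac1{10}I_3$\\
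\hline
$J_1=\int_xI_0S/x^2$ & $0$ & $0$ & $\frac1{576\pi^2m}$ & $0$\\
$J_2=\int_xS/x^2$ & $\frac{19}{96\pi^2m^2}$ & $-\frac1{96\pi^2m^2}$ &
$\frac{31}{720\pi^2m^4}$ & $\frac1{80\pi^2m^4}$\\
$J_3=\int_xx^2I_1R$ & $\frac{5m}{1536\pi^2}$ & $-\frac m{768\pi^2}$ &
$-\frac1{10240\pi^2m}$ & $\frac1{3840\pi^2m}$\\
\hline\hline
\end{tabular}
\caption{Second-order correlators and their frequency integrals at $n=3$. Integrals
containing $1/x^2$ are Hadamard finite parts; see Appendix~\ref{app:int}.}
\label{tab:RS}
\end{table}

We use a combined index $A=(i,a)$ and write $\Gamma_A=\sigma_i\tau^a$, so that
\begin{equation}
\Gamma_A\Gamma_A=3n,\qquad \Gamma_A\Gamma_C\Gamma_A=(n-2)\Gamma_C .
\label{eq:alg}
\end{equation}
Charge symmetry reverses $Q$ and $\tau_3$. Apart from the $\kappa$ terms, the
quadratic shift is therefore the same for the proton and the neutron, and we may
average over both spin and isospin. The normalized trace is denoted by ${\rm tr}$.
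The one-loop energy is then
\begin{equation}
\cE_1=-\lambda^2\,{\rm tr}(\Gamma_A\Gamma_B)\int_0^\infty\!dt\,K_{AB}(t)
=-\lambda^2\big[\tfrac34\,nI_0(0)+\chi S(0)\big].
\label{eq:one}
\end{equation}

\subsection{Graphs with four $\pi NN$ vertices}

For $t>0$ we write $K_{AB}(t)=\int d\omega\,\rho_{AB}(\omega)e^{-\omega t}$. This is
possible at each order in the field, since powers of $t$ can be represented by
derivatives with respect to $\omega$. The nested graph, the crossed graph and the
normalization term of fourth-order perturbation theory give
\begin{eqnarray}
\cE_a&=&-\lambda^4\int d\omega\,d\omega'\,\rho_{AB}(\omega)\rho_{CD}(\omega')
\nonumber\\
&&\times\,{\rm tr}\left[
\frac{\Gamma_A\Gamma_C\Gamma_D\Gamma_B}{\omega^2(\omega+\omega')}
+\frac{\Gamma_A\Gamma_C\Gamma_B\Gamma_D}{\omega\omega'(\omega+\omega')}
-\frac{\Gamma_A\Gamma_B\Gamma_C\Gamma_D}{\omega^2\omega'}\right].
\label{eq:four}
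\end{eqnarray}
The product of two first-order E2 kernels does not contribute. In the first and
third terms it contains $\sigma_i\sigma_jE_{ij}=0$, and in the second it contains
\begin{equation}
{\rm tr}(\tau^a\tau^c\tau^b\tau^d)\,Q^{ab}Q^{cd}=0 .
\label{eq:cross}
\end{equation}
All the other kernels are symmetric in $A,B$ and even in $t$. For them the first and
third traces in Eq.~(\ref{eq:four}) coincide, and their denominators combine into
$-1/[\omega\omega'(\omega+\omega')]$. Moreover,
$K(x)=\int d\omega\,\rho\,2\omega/(\omega^2+x^2)$. We now define
\begin{equation}
(f,h)=\int_x\frac{[f(x)-f(0)]\,[h(x)-h(0)]}{x^2}.
\end{equation}
For $f=2\omega/(\omega^2+x^2)$ and $h=2\omega'/(\omega'^2+x^2)$ this equals
$2/[\omega\omega'(\omega+\omega')]$. Hence
\begin{equation}
\cE_a=\tfrac12\lambda^4\,{\rm tr}\big(\Gamma_A[\Gamma_B,\Gamma_C]\Gamma_D\big)\,
(K_{AB},K_{CD}).
\label{eq:comm}
\end{equation}

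If one kernel is the free one, Eq.~(\ref{eq:alg}) reduces the trace to
$2(n+1)\,{\rm tr}(\Gamma_C\Gamma_D)$. If both are of first order in a uniform
magnetic field, Eq.~(\ref{eq:cross}) removes the crossed ordering. The other
ordering gives $(\tau^a\tau^bQ^{ab})^2(-\frac i2\sigma_i\sigma_j\cF_{ij})^2=4\chi$.
Altogether,
\begin{equation}
\cE_a=\lambda^4\big[\tfrac34n(n+1)(I_0,I_0)+2(n+1)\chi\,(I_0,S)
+2\delta_{M1}\,\chi\,(I_1,I_1)\big],
\end{equation}
where $\delta_{M1}$ is 1 for M1 and 0 otherwise.

Next we multiply out the brackets in $(f,h)$. By Appendix~\ref{app:int},
$\int_xI_k/x^2=-2T_{k+1}$, while $\int_xI_0^2/x^2$ and $\int_xI_1^2/x^2$ vanish at
$n=3$. Up to terms of order $n-3$ we obtain
\begin{equation}
\cE_a=-4(n+1)\lambda^2T_1\,\cE_1
+8\lambda^4\chi\Big[J_1-\frac{m^3}{6\pi}J_2+\delta_{M1}I_1(0)\,T_2\Big],
\label{eq:Ea}
\end{equation}
with $J_1$ and $J_2$ from Table~\ref{tab:RS}. Only $T_1$ and $T_2$ have poles at
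$n=3$.

\subsection{Graphs with the Weinberg--Tomozawa vertex}

A WT vertex closed on itself measures the charge density induced in the vacuum. The
induced current vanishes at first order because the field is source free, and at
second order by charge conjugation. Both legs must therefore end on other vertices.

In graph (b) each pion line is then a factor $Qc_i$, so only E1 contributes. We put
the WT vertex at time 0 and the $\pi NN$ vertices at times $t>t'$. Taking the
components along the field, we have
\begin{equation}
\epsilon^{cde}\big\langle D\pi^a(t)\,D\pi^b(t')\,\pi^d\dot\pi^e(0)\big\rangle
=\delta^{c3}\epsilon^{ab3}\,\big[c(t)\dot c(t')-\dot c(t)c(t')\big].
\end{equation}
The function $c(t)$ is odd. It is continuous for sufficiently small $n$, so
$c(t=0)=0$ in dimensional regularization. The integral of the bracket over $t>0>t'$
is therefore zero. Each of the regions $t>t'>0$ and $0>t>t'$ gives
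$\int_{-\infty}^\infty dt\,c^2$, with the isospin factor
$\epsilon^{ab3}\tau^a\tau^b\tau^3=2i$. Thus
\begin{equation}
\cE_b=-\frac{\lambda^2}{F^2}\int_{-\infty}^\infty\!dt\,c^2
=\frac{\lambda^2\chi}{F^2}\int_xx^2I_2^2=-\frac{\lambda^2m\,\chi}{128\pi^2F^2}
\qquad\mbox{(E1 only)}.
\label{eq:Eb}
\end{equation}

Graph (c) is the second-order shift $-\int_0^\infty dt\,\langle V(t)V(0)\rangle$ due
to the WT vertex. In terms of the diagonal elements $G_a$ of $G$ it equals
\begin{equation}
\frac1{16F^4}\sum_{a\ne b}\int_0^\infty\!dt\,\big(\dot G_a\dot G_b-G_a\ddot G_b\big)
=\frac1{16F^4}\sum_{a\ne b}\int_xx^2G_aG_b .
\end{equation}
Here $\sum_{a\neq b}G_aG_b=6I_1^2+8\chi I_1R$, and the first term integrates to zero
at $n=3$. We find
\begin{equation}
\cE_c=\frac{\chi J_3}{2F^4}.
\label{eq:Ec}
\end{equation}

\subsection{Tadpoles and the pion polarizability}

Let $P_a(\vec r\,)=\langle\pi^a\pi^a\rangle$ at coincident points, with no sum over
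$a$. Then $P_3=T_1$ and $P_{1,2}=T_1+\delta T$. At second order in our backgrounds,
the only local gauge-invariant scalars are $\phi$ and $\nabla^2\phi$. Their
coefficients follow from $\delta T(0)=\chi\int_xR$:
\begin{equation}
\delta T=-\tfrac16T_3\,\phi-\tfrac1{45}T_4\nabla^2\phi .
\label{eq:dT}
\end{equation}
The absence of an induced current and the equation of motion give
\begin{equation}
\langle\pi^aD_\mu\pi^b\rangle=\tfrac12\delta^{ab}\partial_\mu P_a,\qquad
\langle D_\mu\pi^aD_\mu\pi^b\rangle=\delta^{ab}\big(\tfrac12\nabla^2-m^2\big)P_a .
\label{eq:eom}
\end{equation}
Contracting two fields in the quartic terms of $\lag_\pi$ and integrating by parts,
we obtain the quadratic Lagrangian
\begin{equation}
\frac12\sum_a\Big\{\Big(1+\frac{P_a}{F^2}\Big)(D_\mu\pi^a)^2
+\Big[m^2+\frac{m^2-\nabla^2}{2F^2}\sum_bP_b\Big](\pi^a)^2\Big\}.
\end{equation}
The same contraction multiplies the $\pi^aNN$ vertex by $1+P_a/2F^2$, since
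$\vec\nabla P_a=0$ at the nucleon. The rescaling $\pi^a\to(1-P_a/2F^2)\pi^a$
normalizes the kinetic term and also cancels this vertex factor. All that remains of
graphs (d) is a mass shift,
\begin{equation}
\delta m_a^2=\frac1{2F^2}\Big[(m^2-\nabla^2)\sum_bP_b+(\nabla^2-2m^2)P_a\Big].
\label{eq:dm}
\end{equation}
Its field-independent part goes into the physical pion mass.

In a source-free field, $l_5$ and $l_6$ add $4\pi m\,\alpha_{\pi^\pm}\phi/e^2$ to
$\delta m^2_{1,2}$, where~\cite{GIS}
\begin{equation}
\alpha_{\pi^\pm}=-\beta_{\pi^\pm}=\frac{e^2(\bar l_6-\bar l_5)}{192\pi^3F^2m}.
\end{equation}
That the pion polarizability feeds into that of the nucleon was noted in
Refs.~\cite{BC,HN}. The estimates made there include a short-distance part, which
here belongs to the $\cO(p^4)$ contact terms.

Summed over the three pions, the field-dependent mass shift is
\begin{equation}
W=\frac{(m^2-2\nabla^2)\,\delta T}{F^2}+\frac{\bar l_6-\bar l_5}{24\pi^2F^2}\,\phi
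=\frac1{96\pi^2F^2}\Big[\ell\,\phi+\frac{28}{15}\frac{\nabla^2\phi}{m^2}\Big],
\end{equation}
with $\ell\equiv4(\bar l_6-\bar l_5)-1$. We insert it into the one-loop graph by
means of Eq.~(\ref{eq:ins}) and obtain
\begin{equation}
\cE_d=\lambda^2\Big[-\frac{3m}{16\pi}W(0)+\frac5{192\pi m}\nabla^2W\Big].
\label{eq:Ed}
\end{equation}

\subsection{Renormalization}

At zero field $\rho_{AB}=\delta_{AB}\rho_0$, where $\int d\omega\,\rho_0$ stands for
$\int d^nk\,(2\pi)^{-n}\,k^2/(2n\omega)$ and $\omega^2=k^2+m^2$. Integration by
parts gives
\begin{equation}
\int d\omega\,\frac{\rho_0}{\omega^2}=T_1,\qquad
\int d\omega\,\frac{\rho_0}{\omega^3}=\tfrac14I_1(0).
\label{eq:mom}
\end{equation}
By Eq.~(\ref{eq:alg}), the vertex correction and the nucleon wave-function factor
multiply the $\pi NN$ coupling by
\begin{equation}
1+(n-2)\lambda^2T_1-3n\lambda^2T_1=1-2(n+1)\lambda^2T_1 .
\end{equation}
The first term of Eq.~(\ref{eq:Ea}) is exactly the effect of this factor on $\cE_1$,
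for any $n$. Together with the contributions of $d_{16}$, $d_{18}$ and $l_4$, it is
absorbed when the one-loop result is written with the physical
coupling~(\ref{eq:phys}). After this step no pole multiplies $R$ or $S$, so their
values at $n=3$ suffice.

We are left with the pole in $T_2$ and with the vertex~(\ref{eq:Vd}). The electric
part of that vertex does not contribute, because each time ordering is proportional
to $\int_0^\infty dt\,\dot c=0$. For the quadrupoles the whole vertex vanishes at
$\vec r=0$. For M1 the two time orderings give
\begin{equation}
\frac{i\lambda d}{F}\,Q^{ab}Q^{ba}\,\cF_{ij}K^{(1)}_{ji}(0)
=-\frac{2\lambda d}{F}\,\chi I_1(0).
\end{equation}
Adding the $T_2$ term of Eq.~(\ref{eq:Ea}) replaces $d$ by $d-g^3T_2/2F^2$.

The divergence of $d$ is already fixed by pion photoproduction. The $\beta$
functions are $\beta_{21}=-g^3$ and $\beta_{22}=0$; see Eq.~(48) of
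Ref.~\cite{RGKE}. In terms of the constant $\bar d$, renormalized at the scale $m$ in
the usual modified minimal subtraction of $\chi$PT, this means
\begin{equation}
d=\bar d-\frac{g^3T_1}{2m^2F^2},\qquad
\bar d=d^{\,r}(\mu)+\frac{g^3}{16\pi^2F^2}\ln\frac m\mu .
\label{eq:run}
\end{equation}
Since $T_2=-T_1/m^2-1/16\pi^2+\cO(n-3)$, the poles cancel. The sum of the two terms
is
\begin{equation}
\cE_e=\frac{gm\,\chi}{4\pi F^2}\Big[\bar d+\frac{g^3}{32\pi^2F^2}\Big]
\qquad\mbox{(M1 only)}.
\label{eq:Ee}
\end{equation}

\subsection{Anomalous magnetic moments}

The Pauli coupling changes the denominator of the one-loop graph from $\omega$ to
$\omega+\delta$, where $\delta$ is the difference between the Zeeman energies of the
intermediate and the external nucleon. For an external proton there are three
transitions with $\delta\ne0$:
\begin{itemize}
\item[---] $\pi^0$ emission with spin flip, of weight 2, with
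$\delta^2=4\kappa_p^2\,\chi/4M^2$;
\item[---] $\pi^+$ emission without spin flip, of weight 2, with
$\delta^2=(\kappa_p-\kappa_n)^2\chi/4M^2$;
\item[---] $\pi^+$ emission with spin flip, of weight 4, with
$\delta^2=(\kappa_p+\kappa_n)^2\chi/4M^2$.
\end{itemize}
Each contributes $-\lambda^2\delta^2\int d\omega\,\rho_0/\omega^3$ times its weight.
With Eq.~(\ref{eq:mom}),
\begin{equation}
\cE_f=\frac{\lambda^2m\,\chi}{32\pi M^2}\,\cK,\qquad
\cK=7\kappa_p^2+2\kappa_p\kappa_n+3\kappa_n^2\qquad\mbox{(M1 only)}.
\label{eq:Ef}
\end{equation}
For the neutron, $\kappa_p$ and $\kappa_n$ are interchanged.

\subsection{Consistency with known results}

The calculation passes the following tests.
\begin{itemize}
\item[---] Equation~(\ref{eq:one}) and Table~\ref{tab:RS} give
\begin{equation}
\big(\alpha_{E1},\ \beta_{M1},\ m^2\alpha_{E2},\ m^2\beta_{M2}\big)
=\frac{e^2g^2}{768\pi^2F^2m}\,\Big(10,\ 1,\ \frac{42}5,\ -\frac{18}5\Big).
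\end{equation}
These are the $\cO(p^3)$ values obtained from the Compton amplitude~\cite{BKM,HDPV}.
\item[---] The frequency-dependent parts of the electric correlators do not enter
the previous test. They satisfy the independent identity~(\ref{eq:id}).
\item[---] At zero field the whole two-loop energy is absorbed in the physical $m$
and $\lambda$. This is the result of Ref.~\cite{MB}.
\item[---] Equations~(\ref{eq:dT}) and (\ref{eq:dm}) give
$\alpha_{\pi^0}=-\beta_{\pi^0}=-e^2/(384\pi^3F^2m)$, the value implied by the
one-loop $\gamma\gamma\to\pi^0\pi^0$ amplitude~\cite{BiC}.
\item[---] A pole odd in $m$ could not be removed by a Compton contact term, and
none survives. For M1 this requires a $\beta$ function known from another process to
match our pole in both sign and magnitude.
\end{itemize}

\section{Nucleon polarizabilities}
\label{sec:pol}

\begin{table}[t]
\renewcommand{\arraystretch}{1.5}
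\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & $\alpha_{E1}$ & $\beta_{M1}$ & $m^2\alpha_{E2}$ & $m^2\beta_{M2}$\\
\hline
Eq.~(\ref{eq:Ea}), $J_{1,2}$ & $-\frac{19}9g^4$ & $-\frac19g^4$ &
$(\frac{2\pi}3-\frac{124}{45})g^4$ & $\frac45g^4$\\
Eq.~(\ref{eq:Eb}) & $-\frac\pi4g^2$ & 0 & 0 & 0\\
Eq.~(\ref{eq:Ec}) & $\frac{5\pi}{24}$ & $\frac\pi{12}$ & $-\frac{3\pi}{80}$ &
$-\frac\pi{10}$\\
Eq.~(\ref{eq:Ed}) & $-\frac\ell{16}g^2$ & $\frac\ell{16}g^2$ &
$(\frac{5\ell}{48}-\frac75)g^2$ & $(\frac75-\frac{5\ell}{48})g^2$\\
Eq.~(\ref{eq:Ee}) & 0 & $-g^4-32\pi^2F^2g\bar d$ & 0 & 0\\
Eq.~(\ref{eq:Ef}) & 0 & $-\pi^2g^2\cK F^2/M^2$ & 0 & 0\\
\hline\hline
\end{tabular}
\caption{Individual fifth-order contributions, in units of $\cU=e^2m/(4\pi F)^4$.}
\label{tab:parts}
\end{table}

Table~\ref{tab:parts} shows the level shifts converted to polarizabilities by
Eq.~(\ref{eq:def}). The sums of its columns are our main result. With
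$\cU=e^2m/(4\pi F)^4$, $g=g_{\pi NN}F/M$ and $\ell=4(\bar l_6-\bar l_5)-1$, the terms
that complete Eq.~(\ref{eq:split}) are
\begin{subequations}
\label{eq:main}
\begin{eqnarray}
\alpha^{(5)}_{E1}&=&\cU\left[\frac{5\pi}{24}
-\Big(\frac\pi4+\frac\ell{16}\Big)g^2-\frac{19}9g^4\right],\\
\beta^{(5)}_{M1}&=&\cU\left[\frac\pi{12}
+\Big(\frac\ell{16}-\frac{\pi^2F^2}{M^2}\cK\Big)g^2-\frac{10}9g^4
-32\pi^2F^2g\,\bar d\,\right],\\
\alpha^{(5)}_{E2}&=&\frac{\cU}{m^2}\left[-\frac{3\pi}{80}
+\Big(\frac{5\ell}{48}-\frac75\Big)g^2
+\Big(\frac{2\pi}3-\frac{124}{45}\Big)g^4\right],\\
\beta^{(5)}_{M2}&=&\frac{\cU}{m^2}\left[-\frac\pi{10}
-\Big(\frac{5\ell}{48}-\frac75\Big)g^2+\frac45g^4\right].
\end{eqnarray}
\end{subequations}
Only $\cK$ distinguishes the proton from the neutron. The difference
$\bar l_6-\bar l_5$ does not depend on $m$, so the only logarithm is the one in
$\bar d$. By Eq.~(\ref{eq:run}) it is
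\begin{equation}
\beta^{(5)}_{M1}\Big|_{\rm log}=-\frac{e^2g^4}{128\pi^4F^4}\;m\ln\frac m\mu .
\end{equation}

For numerical values we substitute $e^2/4\pi=1/137$, $m=138$~MeV, $F=92.2$~MeV,
$M=939$~MeV, $g=1.29$, $\kappa_p=1.793$, $\kappa_n=-1.913$, and
$\bar l_6-\bar l_5=3.0\pm0.3$ from radiative pion decay~\cite{GIS}. Then $\cU=0.540$
and $\cU/m^2=1.10$. Listing the terms in the order $g^0$, $g^2$, $g^4$, we have for
the proton
\begin{subequations}
\begin{eqnarray}
\alpha^{(5)}_{E1}&=&0.35-1.32-3.15\simeq-4.1,\\
\beta^{(5)}_{M1}&=&0.14-1.66-1.66-1.87\,\bar d\simeq-3.2-1.9\,\bar d,\\
\alpha^{(5)}_{E2}&=&-0.13-0.47-2.02\simeq-2.6,\\
\beta^{(5)}_{M2}&=&-0.35+0.47+2.44\simeq2.6,
\end{eqnarray}
\end{subequations}
with $\bar d$ in GeV$^{-2}$. For the neutron, $-3.2$ becomes $-3.3$. The error of
$\bar l_6-\bar l_5$ changes the dipole values by $0.1$ and the quadrupole values by
$0.2$.

It is instructive to compare with the result of Ref.~\cite{LP}. Its $\Delta$ graphs
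contain no odd powers of $m$ when expanded at fixed $\varDelta$. Expanding the
nucleon-loop integral in its Appendix~A gives the linear term
\begin{equation}
\alpha_{E1}^{(p)}\Big|_{\rm linear}=-\frac{45\,e^2g^2m}{512\pi^2F^2M^2}\simeq-1.9,
\end{equation}
which is a part of class (iv). The term found here is of the same chiral order and
twice as large. It is also about six times the $\pm0.7$ assigned in Ref.~\cite{LP}
to the $\cO(p^4)$ contact terms.

At a single pion mass, $\alpha^{(5)}_{E1}$ and $\beta^{(5)}_{M1}$ cannot be told
apart from those contact terms, so we do not obtain new absolute values of the
dipole polarizabilities. The prediction concerns their dependence on $m$, which is
accessible in lattice QCD. At fixed couplings the new term lowers $\alpha_{E1}$ by
$0.3$ for every 10~MeV added to the pion mass.

The quadrupole terms cannot be absorbed in this way. They change the Compton
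amplitude at fourth order in the photon energy, and each is somewhat larger than the
difference between the two dispersive values in Table~\ref{tab:main}. They nearly
cancel in the forward combination $\alpha_{E2}+\beta_{M2}$ and lower the backward
combination $\alpha_{E2}-\beta_{M2}$ by $5.2$.

Equation~(\ref{eq:main}) gives exact coefficients of the chiral expansion, but it
does not show that the series converges well at the physical pion mass. The $g^4$
terms come from the commutator in Eq.~(\ref{eq:comm}). Such commutators are subject
to cancellations between nucleon and $\Delta$ intermediate states at large
$N_c$~\cite{DM}. We therefore expect corrections to our terms of relative size
$m/\varDelta\approx1/2$. This is an estimate and not a bound.

The situation is least favorable for $\beta_{M1}$. The $\Delta$-less heavy-baryon fit
of Ref.~\cite{RGKE} gives $\bar d\approx14$~GeV$^{-2}$. Taken at face value, this
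would make $\beta_{M1}^{(5)}$ far larger in magnitude than $\beta_{M1}$ itself. Our
result for $\beta_{M1}$ should thus be used near the chiral limit, and we do not
quote a single number for it.

\section{Conclusion}

We have carried the chiral expansion of four polarizabilities of the proton and the
neutron to order $p^5$, one order beyond the previous calculations. The two-loop
graphs and the accompanying one-loop graphs sum to the closed expressions of
Eq.~(\ref{eq:main}), none of which involves a constant fitted to Compton scattering.
For $\alpha_{E1}$, $\alpha_{E2}$ and $\beta_{M2}$ the only input beyond leading order
is the polarizability of the charged pion.

The new terms are about $30\%$ of the leading ones for $\alpha_{E1}$ and
$\beta_{M2}$, and about $10\%$ for $\alpha_{E2}$. Keeping the one-loop graphs in
covariant form thus captures only a part of the fifth order, and chiral
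extrapolations should include the rest. The dispersive and spin polarizabilities,
and with them the full cross section at this order, require time-dependent
backgrounds and remain to be computed. The same holds for the two-loop graphs with
an explicit $\Delta$.

\appendix

\section{Pion correlators in static fields}
\label{app:corr}

At frequency $x$ the pion propagator is the inverse of $-\nabla^2+w^2+Y$, where $Y$
contains the external field. If $Y$ is a function of position, the proper-time
(Feynman--Kac) representation of the propagator is
\begin{equation}
\int_0^\infty\frac{ds}{(4\pi s)^{n/2}}\,e^{-w^2s-(\vec r-\vec r\,')^2/4s}\,
\Big\langle\exp\Big[-s\int_0^1du\,Y(\vec y_u+\vec\eta_u)\Big]\Big\rangle .
\label{eq:FK}
\end{equation}
Here $\vec y_u=(1-u)\vec r+u\vec r\,'$. The path $\vec\eta$ is Gaussian, with
$\langle\eta^i_u\eta^j_{u'}\rangle=\delta^{ij}\gamma_{uu'}$ and
$\gamma_{uu'}=2su(1-u')$ for $u\le u'$.

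Consider the second-order part of the average in Eq.~(\ref{eq:FK}). Let
$Q^2\chi p_0$ be its value at $\vec r=\vec r\,'=0$, and let $Q^2\chi p_1$ be the
value of its derivative $\partial_i\partial'_i$ there. Then $R$ is obtained from
$p_0$, and $S$ from $np_0/2s+p_1$, by the replacement $s^{k-1}\to I_k$.

\subsection{Electric fields}

In this case $Y=2xQa+Q^2a^2$, where $a$ is the Euclidean scalar potential. Its sign
is immaterial. With $a_u=a(\vec y_u+\vec\eta_u)$, the second-order part of the
average is $Q^2$ times
\begin{equation}
-s\int du\,\langle a_u^2\rangle+2x^2s^2\int du\,du'\,\langle a_ua_{u'}\rangle .
\end{equation}
For E1, $a=\varepsilon_ir_i$ with $\varepsilon_i\varepsilon_i=\chi$. For E2,
$a=\frac12\varepsilon_{ij}r_ir_j$ with $\varepsilon_{ij}\varepsilon_{ij}=\chi$. Up to
terms quartic in $y$,
\begin{subequations}
\begin{eqnarray}
{\rm E1}:&&\langle a_ua_{u'}\rangle=\chi\gamma_{uu'}
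+(\varepsilon\cdot y_u)(\varepsilon\cdot y_{u'}),\\
{\rm E2}:&&\langle a_ua_{u'}\rangle=\tfrac12\chi\gamma_{uu'}^2
+\gamma_{uu'}\;y_u\cdot\varepsilon^2\cdot y_{u'} .
\end{eqnarray}
\end{subequations}
The part of $y_uy_{u'}$ bilinear in $r$ and $r'$ has the weight
$u(1-u')+u'(1-u)$. The integrals over $u$ and $u'$ are polynomial and give
\begin{subequations}
\begin{eqnarray}
{\rm E1}:&&p_0=\tfrac13x^2s^3-\tfrac13s^2,\qquad p_1=x^2s^2-\tfrac13s,\\
{\rm E2}:&&p_0=\tfrac2{45}x^2s^4-\tfrac1{15}s^3,\qquad
p_1=\tfrac7{45}x^2s^3-\tfrac2{15}s^2 .
\end{eqnarray}
\end{subequations}
This yields $R$ as in Table~\ref{tab:RS}, and
\begin{equation}
S_{E1}=\frac{n+6}6x^2I_3-\frac{n+2}6I_2,\qquad
S_{E2}=\frac{n+7}{45}x^2I_4-\frac{n+4}{30}I_3 .
\label{eq:Sn}
\end{equation}
At first order the average is $-Qxs\,\varepsilon\cdot(r+r')$ for E1, so that
$c_i=-x\varepsilon_iI_2$. For E2 its bilinear part is
$-\frac13Qxs\,\varepsilon_{ij}r_ir'_j$, so that
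$K^{(1)}_{ij}=-\frac13x\varepsilon_{ij}I_2$.

The second relation in Eq.~(\ref{eq:eom}), taken at the origin, requires
\begin{equation}
\chi\int_x(S+x^2R)=\big(\tfrac12\nabla^2-m^2\big)\,\delta T\,\Big|_{\vec r=0}.
\label{eq:id}
\end{equation}
With Eq.~(\ref{eq:Sn}) this holds for all $n$. Both sides equal $\chi(3-n)T_2/12$ for
E1 and $-\chi(2n+5)T_3/90$ for E2.

\subsection{Magnetic fields}

We take $\vec\cA=\frac e2\vec B\times\vec r$ for M1 and
$\vec\cA=\frac e3\vec B(\vec r\,)\times\vec r$ for M2. Both satisfy
$\vec\nabla\cdot\vec\cA=\vec r\cdot\vec\cA=0$. The term linear in the field,
$2iQ\vec\cA\cdot\vec\nabla$, thus annihilates the spherically symmetric free kernel
that starts at the origin. Only $Y=Q^2\vec\cA^{\,2}$ contributes to $R$.

The Gaussian average of $\vec\cA^{\,2}$ is $\chi\gamma_{uu}/2$ for M1 and
$\chi\gamma_{uu}^2/3$ for M2 (at $n=3$). Hence $p_0=-s^2/6$ and $p_0=-2s^3/45$,
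respectively.

The frequency now enters only through $w$. On dimensional grounds, $S=z_1I_2$ for M1
and $S=z_2I_3$ for M2. Equation~(\ref{eq:id}) fixes the two constants:
\begin{equation}
\big(z_1-\tfrac1{12}\big)T_2=\tfrac1{12}(3-n)T_2,\qquad
\big(z_2-\tfrac1{45}\big)T_3=\big(-\tfrac16+\tfrac2{45}\big)T_3 .
\end{equation}
At $n=3$ we find $z_1=1/12$ and $z_2=-1/10$.

At first order a uniform field multiplies the kernel by the phase
$\exp(-\frac i2Q\cF_{ij}r_ir'_j)$. This gives $K^{(1)}_{ij}=-\frac i2\cF_{ij}I_1$ and
$c_i=0$ for any $n$. For M2, both $K^{(1)}_{ij}$ and $c_i$ vanish, because no true
vector or second-rank tensor is linear in the symmetric pseudotensor $B_{ij}$.

\subsection{Mass insertion}

Finally, let $Y=W(\vec r\,)$ be an even quadratic polynomial. At first order and at
the origin, the average in Eq.~(\ref{eq:FK}) is $-sW(0)-s^2\nabla^2W/6$, and its
derivative $\partial_i\partial_i'$ is $-s\nabla^2W/6$. At $n=3$ this gives
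\begin{equation}
\delta K_{ii}=-\tfrac32I_1W(0)-\tfrac5{12}I_2\nabla^2W .
\label{eq:ins}
\end{equation}
The corresponding energy is $-\frac12\lambda^2\delta K_{ii}$ at $x=0$.

\section{Frequency integrals}
\label{app:int}

The integrand of $(f,h)$ is regular at $x=0$, and the finite part of
$\int_x1/x^2$ is zero. The form $(f,h)$ can therefore be split into finite parts term
by term. Integration by parts with $dI_k/dx=-2xI_{k+1}$ gives
\begin{equation}
\int_x\frac{I_k}{x^2}=-2T_{k+1},\qquad \int_xx^2I_{k+1}=\tfrac12T_k,\qquad
\int_xx^4I_{k+2}=\tfrac34T_k .
\end{equation}
The tadpoles are $T_k=\Gamma(k-\frac{n+1}2)\,m^{n+1-2k}/(4\pi)^{(n+1)/2}$. At $n=3$,
$T_3=1/(16\pi^2m^2)$ and $T_4=1/(16\pi^2m^4)$. The four values of $J_2$ are then
$\frac{19}6T_3$, $-\frac16T_3$, $\frac{31}{45}T_4$ and $\frac15T_4$.

The functions $I_k$ are finite at $n=3$:
\begin{equation}
I_0,\dots,I_5=\frac{w^3}{6\pi},\quad-\frac w{4\pi},\quad\frac1{8\pi w},\quad
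\frac1{16\pi w^3},\quad\frac3{32\pi w^5},\quad\frac{15}{64\pi w^7}.
\end{equation}
A product of two of them is integrated with the analytically continued formula
\begin{equation}
b_{pq}=\int_x\frac{x^{2p}}{w^{2q}}
=\frac{\Gamma(p+\frac12)\,\Gamma(q-p-\frac12)}{2\pi\,\Gamma(q)}\;m^{2p+1-2q}.
\end{equation}
Here $p$ is an integer, and $q$ tends to an integer as $n\to3$. There is thus no
pole, and $b_{pq}=0$ for $q=0,-1,\dots$ This accounts for the vanishing integrals in
the text and in Table~\ref{tab:RS}. The others follow from
\begin{equation}
b_{01}=\frac1{2m},\quad b_{11}=-\frac m2,\quad b_{12}=\frac1{4m},\quad
b_{22}=-\frac{3m}4,\quad b_{23}=\frac3{16m}.
\end{equation}
For example, for E1 one has
$J_3=(b_{11}/192-b_{22}/128)/\pi^2=5m/(1536\pi^2)$.

\end{document}
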